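\documentclass[10pt,conference,twocolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[normalem]{ulem}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{protocol}{Protocol}
\newcommand{\eps}{\varepsilon}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\topic}[1]{\smallskip\noindent{\bf\uline{#1}:}}

\title{Zero-error group testing at the counting bound\\ with minimal adaptivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Among $n$ items, an adversary selects a set $D$ of at most $d$ defectives, which must be identified without error by pooled tests. Fully sequential algorithms nearly meet the counting bound of $\log\binom nd$ tests. For deterministic algorithms with a constant number of parallel stages and large $d$, the best constant we know of in the literature is about $1.88$ times the counting bound. We bring this constant arbitrarily close to $1$. For all $d\le n/2$ and $\eps\in(0,1/2]$, our algorithm has $\cO(\log(1/\eps))$ stages, independently of $n$ and $d$, and uses at most
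$\log\binom n{|D|}+\eps d\log(n/d)+\cO(d+\log(1/\eps))$
tests on every $D$.

We also prove that this guarantee requires $\Omega(\log(1/\eps))$ stages when $d\ge2$ and $n/d$ is large. Hence, with $r$ stages, the least possible excess over $\log\binom n{|D|}$ is $2^{-\Theta(r)}d\log(n/d)$, up to an additive $\cO(d+r)$. The converse holds even if $|D|$ is known to within any fixed relative error. Randomized algorithms, in contrast, are known to reach the counting bound in a fixed number of stages.

The algorithm uses stages of geometrically increasing length, and pays for each disruption by the adversary out of the tests saved before it. The converse compares the entropy of a random set with that of a union of two sets.
\end{abstract}

\section{Introduction}
In group testing, a test is applied to a pool of items and is positive exactly when the pool contains a defective. We ask how much adaptivity is needed for almost every test to deliver a full bit. The answer depends on several modelling choices:\\
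$\bullet$ A random defective set, or an adversarial one.\\
$\bullet$ A small probability of failure, or none.\\
$\bullet$ Tests made one at a time, or in a few parallel stages.\\
$\bullet$ Optimality up to a constant factor, or with the right constant.\\
$\bullet$ A fixed number of defectives, or one that may grow with the population.

We take the second option in each case. See \cite{DH,AJS} for surveys. Logarithms are binary.

\topic{Sequential algorithms}
Distinguishing all $d$-subsets of $n$ items takes at least $\log\binom nd$ tests. This is the \emph{counting bound}. Hwang's generalized binary splitting \cite{Hwang} comes within $d$ tests of it. When the number of defectives is unknown, \emph{competitive} algorithms \cite{DHcomp,BHKK} use $\log\binom n{|D|}+\cO(|D|+1)$ tests on the set $D$. All of these rely on binary search, so their number of stages grows with $n$.

\topic{Few stages, with randomness}
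If the defective set or the algorithm is random and a small failure probability is allowed, a fixed number of stages attains the counting bound asymptotically. This was shown by Damaschke and Sheikh Muhammad \cite{DSM12}, who also treat unknown $d$, and by Scarlett \cite{Scarlett}. For $d=n^\theta$ with $0<\theta<1$, two stages suffice \cite{CGHL}. A common approach is to scatter the defectives into separate groups by a random partition and then search the groups in parallel. An adversary who knows the partition simply puts several defectives in one group.

\topic{Few stages, zero error}
A single stage needs $\Omega(\min\{n,d^2\log n/\log d\})$ tests \cite{DR82}. Two stages achieve $\cO(d\log(n/d))$, through list-decodable superimposed codes or selectors \cite{DR83,DGV,EGH}. For large $d$, the best leading constant is $e/\log e\approx1.88$ \cite{CD}. The optimal constant $1$ is attained for $d=2$ in two stages \cite{V19} and for $d=3$ in five \cite{V20}. For general $d$, the algorithm of \cite{DVPS} uses $2d-1$ stages and about $(2d-1)\log n$ tests. These works leave open whether a number of stages independent of $d$ can approach the counting bound.

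On the converse side, if nothing is known about $|D|$, then even $\cO(|D|\log n)$ tests require a number of stages that grows with $|D|$ \cite{DSM10}. That obstruction disappears once $|D|$ is known up to a constant factor.

\subsection{Our contributions and methods}
Theorem~\ref{thm:ach} answers the question above affirmatively, for all $d=o(n)$. Its algorithm also adapts to the actual size of $D$. Theorem~\ref{thm:conv} shows that, among algorithms with this property, its number of stages is of optimal order.

\smallskip\noindent{\bf 1. \uline{Achievability} (Theorem~\ref{thm:ach}, Sections~\ref{sec:round} and~\ref{sec:together})}

\noindent{\bf (i) \uline{Optimistic reading}:}
We give the items binary labels and learn the prefixes of the defective labels, many bits at a time. Each known prefix is extended by one test per bit, as if it had only one defective continuation. Prefix searches and bit-by-bit tests are standard tools \cite{Cap,CM,CN,PS}.

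\noindent{\bf (ii) \uline{Repair}:}
The reading can fail at prefixes with several continuations. We repair all such failures together, using a known two-stage design that is wasteful by a constant factor. Its size is found by doubling a guess. Carrying the guess from round to round keeps the total number of doublings small.

\noindent{\bf (iii) \uline{Paying for repairs}:}
Two defectives that part at depth $a$ have shared their tests until then, which saved $a$ tests. This pays for repairing a step whose length is a small constant times $a$. Step lengths may therefore grow geometrically, wherever the adversary places the branchings. This accounting is the core of the proof. Geometric stage lengths also appear in Weldon's feedback codes \cite{Weldon}, where they shrink.

\smallskip\noindent{\bf 2. \uline{Converse} (Theorem~\ref{thm:conv}, Section~\ref{sec:conv})}

The union of two sets that are consistent with the outcomes so far is again consistent. A pool cannot be balanced both for one random set and for such a union. So every stage wastes a constant fraction of its tests under one of the two hypotheses, and it can be only a constant factor longer than what came before. The comparison between the entropy of a set and that of a union of independent copies was used by Gilmer \cite{Gilmer} for union-closed families.

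\section{Model/Our Results}
\paragraph{Notational conventions}
We write $[n]=\{1,\dots,n\}$, $H(\cdot)$ for Shannon entropy, and $h(\cdot)$ for the binary entropy function. Constants hidden in $\cO(\cdot)$ are absolute.

\paragraph{Problem setup}
The defective set $D\subseteq[n]$ satisfies $|D|\le d$, where $1\le d\le n/2$. In each \emph{stage}, an algorithm chooses a list of pools as a deterministic function of the earlier outcomes. It then learns which of these pools meet $D$. An $r$-stage algorithm must output $D$ after at most $r$ stages.

An algorithm has \emph{excess} $E$ if, on every admissible $D$, it uses at most
\[
\log\binom n{|D|}+E
\]
tests. Let $E_r(n,d)$ be the least excess of an $r$-stage algorithm. We often use $\log\binom nk\ge k\log(n/k)$.

\begin{theorem}[Achievability]\label{thm:ach}
For all $1\le d\le n/2$ and $\eps\in(0,1/2]$, there is an algorithm with $\cO(\log(1/\eps))$ stages that identifies every $D$ with $|D|\le d$ using at most
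\[
(|D|+\eps d)\log(n/d)+\cO\big(d+\log(1/\eps)\big)
\]
tests. It runs in time polynomial in $n$, given a table of designs. A table that works for all $D$ can be sampled in polynomial time with probability at least $0.97$.
\end{theorem}

In particular, the worst-case number of tests is at most $(1+\eps+o(1))\log\binom nd$ whenever $d=o(n)$. Any number of stages that tends to infinity, however slowly, gives $(1+o(1))\log\binom nd$.

\begin{theorem}[Converse]\label{thm:conv}
Let $k<k'\le\min\{2k,n/2\}$ be positive integers, and write $k'=(1+\gamma)k$. Suppose that an $r$-stage algorithm is correct, and has excess $E$, on all $D$ with $k\le|D|\le k'$. Then
\[
E\ \ge\ \frac\gamma2\Big(\frac\gamma{30}\Big)^{r}\log\binom nk-k'.
\]
\end{theorem}

\begin{corollary}[Trade-off]\label{cor}
There are absolute constants $c>0$ and $r_0$ such that, for $2\le d\le n/2$ and $r\ge r_0$,
\begin{align*}
E_r(n,d)&\ge\tfrac16\,30^{-r}d\log(n/d)-d,\\
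E_r(n,d)&\le2^{-cr}d\log(n/d)+\cO(d+r).
\end{align*}
\end{corollary}
\begin{proof}
For the first bound, apply Theorem~\ref{thm:conv} with $k=\lfloor d/2\rfloor\ge d/3$ and $k'=2k$. For the second, apply Theorem~\ref{thm:ach} with $\eps=2^{-cr}$.
\end{proof}

Thus excess $\eps\log\binom nd$ takes $\Theta(\log(1/\eps))$ stages once $n/d$ is large in terms of $\eps$. If $d\ge\log\log n$ and $n/d\to\infty$, then excess $Ad$, for a large enough constant $A$, takes $\Theta(\log\log(n/d))$ stages.

\section{One round of the scheme}\label{sec:round}

\subsection{Screening}
The repair step uses the following form of the two-stage designs of \cite{DR83,DGV,EGH}. The Appendix gives a proof.

\begin{lemma}[Screening]\label{lem:screen}
Let $C=40$. For a set $U$ of $N$ items and a real number $\mu>0$, there is a procedure with at most two stages and at most
\[
1+C\mu\log(2+N/\mu)
\]
tests that either outputs exactly the defectives in $U$ or reports \emph{overflow}. It reports overflow only if $U$ contains more than $\mu$ defectives.
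\end{lemma}

\subsection{Extending prefixes}
Let $L=\lceil\log(n/d)\rceil$. Give the items distinct labels in $[d]\times\{0,1\}^L$. A \emph{node at depth $a$} is an element of $[d]\times\{0,1\}^a$. It stands for the set of items whose labels begin with it, and it is \emph{occupied} if this set meets $D$. Testing a collection of nodes means testing the union of their sets. Lemma~\ref{lem:screen} therefore applies to nodes, with the occupied ones as the defectives.

A round starts from the list of occupied nodes at depth $a$. It finds the occupied nodes at depth $a+\ell$.

\begin{protocol}[A round of length $\ell$ with initial guess $\mu$]\label{prot:round}\

\noindent\textbf{Read.} For each occupied node $v$ and each $j\in[\ell]$, test the collection $\{vu:u\in\{0,1\}^\ell,\ u_j=1\}$. Let $y_v\in\{0,1\}^\ell$ be the vector of outcomes. Call $vy_v$ the \emph{reading} of $v$.

\noindent\textbf{Repair.} Let $U$ consist of all nodes $vu$ with $v$ occupied and $u\ne y_v$. Screen $U$ with parameter $\mu$. After each overflow, double $\mu$ and screen again.

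\noindent\textbf{Confirm.} If $v$ has an occupied extension in $U$, test its reading individually. Otherwise declare its reading occupied.
\end{protocol}

\begin{lemma}\label{lem:round}
Protocol~\ref{prot:round} finds all occupied nodes at depth $a+\ell$. Suppose that their number is $k+\Delta$, where $k$ is the number at depth $a$. Let $\mu'$ be the final guess, and let $s$ be the number of screenings. Then either $\mu'=\mu$ or $\mu'<4\Delta$. The round uses at most $2s+2$ stages, and its number of tests is at most
\begin{equation}\label{eq:round}
k\ell+8C\mu'\ell+8Cd\,2^{-\ell}+\Delta+s.
\end{equation}
\end{lemma}
\begin{proof}
Let $b_v\ge1$ be the number of occupied extensions of $v$, so that $\Delta=\sum_v(b_v-1)$. If $b_v=1$, the occupied extension is the reading and lies outside $U$. If $b_v\ge2$, then $b_v\le2(b_v-1)$. So $U$ has at most $2\Delta$ occupied nodes, and an overflow can occur only at a guess below $2\Delta$. Hence the repair terminates, and the claim about $\mu'$ holds.

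The repair determines all occupied nodes of $U$. If none of them extends $v$, the reading of $v$ must be occupied. The other readings are tested, so the output is correct. A reading is tested only if $b_v\ge2$, which happens at most $\Delta$ times.

The read step uses $k\ell$ tests. The guesses used in the repair are $2^{-j}\mu'$ for $0\le j<s$. Put $G=\log(2+|U|/\mu')\ge1$. By Lemma~\ref{lem:screen}, the repair costs at most
\[
s+C\mu'\sum_{j\ge0}2^{-j}(G+j)\le s+4C\mu'G.
\]
Finally, put $x=d2^{-\ell}/\mu'$. Since $|U|\le d2^\ell$,
\[
G\le\log(2+4^\ell x)\le2\ell+\log(1+x)\le2\ell+2x.
\]
Adding up the three steps gives \eqref{eq:round}.
\end{proof}

\section{Putting the rounds together (Theorem~\ref{thm:ach})}\label{sec:together}
Set $K=128C$ and $\ell_*=\lceil\eps L\rceil+3$.

\begin{protocol}[The full scheme]\label{prot:full}
First test the $d$ nodes at depth $0$ individually. Put $a_1=0$ and $\mu_0=\eps d$. For $i=1,2,\dots$, while $a_i<L$, run Protocol~\ref{prot:round} from depth $a_i$ with length
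\[
\ell_i=\min\big\{L-a_i,\ \ell_*+\lfloor a_i/K\rfloor\big\}
\]
and initial guess $\max\{\eps d,\mu_{i-1}/2\}$. Let $\mu_i$ be the final guess, and put $a_{i+1}=a_i+\ell_i$. Output the occupied nodes at depth $L$.
\end{protocol}

By Lemma~\ref{lem:round}, the output is $D$. Let $R$ be the number of rounds. Let $k_i$ be the number of occupied nodes at depth $a_i$, and put $\Delta_i=k_{i+1}-k_i$. Then $k_{R+1}=|D|$ and $\sum_i\Delta_i\le d$. Lemma~\ref{lem:round} also gives
\begin{equation}\label{eq:mu}
\mu_i\le\max\{\eps d,\ \mu_{i-1}/2,\ 4\Delta_i\}.
\end{equation}

\subsection{Number of stages}
For $i<R$ we have $\ell_i\ge\frac12(\ell_*+a_i/K)$, and so
\[
a_{i+1}+K\ell_*\ge\Big(1+\frac1{2K}\Big)(a_i+K\ell_*).
\]
Since $a_R<L$ and $\ell_*\ge\eps L$, it follows that $(1+\frac1{2K})^{R-1}\le1+1/\eps$. Thus $R=\cO(\log(1/\eps))$.

By \eqref{eq:mu}, the guess always lies in $[\eps d,4d]$. It falls by at most a factor of $2$ between rounds, and doubles at each overflow. There are therefore at most $R+\log(4/\eps)$ overflows. If $s_i$ is the number of screenings in round $i$, then
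\begin{equation}\label{eq:calls}
\sum_is_i\le2R+\log(4/\eps)=\cO(\log(1/\eps)).
\end{equation}
The number of stages is at most $1+\sum_i(2s_i+2)$, which is $\cO(\log(1/\eps))$.

\subsection{Number of tests}
\noindent{\bf The guesses.}
For $i<R$ we have $\ell_i\ge4$, and hence $\ell_{i+1}\le\ell_i+\ell_i/K+1\le\frac32\ell_i$. Multiply \eqref{eq:mu} by $\ell_i$ and sum over $i$. The term $\mu_0/2$ can be dropped, since it is below $\eps d$. This gives
\[
\sum_i\mu_i\ell_i\le\eps dL+\frac34\sum_i\mu_i\ell_i+4\sum_i\Delta_i\ell_i.
\]
Rearranging, and using $K=128C$,
\begin{equation}\label{eq:guess}
8C\sum_i\mu_i\ell_i\le32C\eps dL+K\sum_i\Delta_i\ell_i.
\end{equation}

\noindent{\bf The savings.}
Summing the identity $k_{i+1}a_{i+1}-k_ia_i=k_i\ell_i+\Delta_ia_{i+1}$ over $i$ gives
\[
\sum_ik_i\ell_i=|D|L-\sum_i\Delta_ia_{i+1}.
\]
The last sum counts the tests saved by shared prefixes. The step lengths satisfy $K\ell_i\le a_i+K\ell_*$, so
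\begin{equation}\label{eq:save}
\sum_ik_i\ell_i+K\sum_i\Delta_i\ell_i\le|D|L+K\ell_*d.
\end{equation}
The right side does not depend on where the branchings occur.

\noindent{\bf The total.}
Since $a_i\ge i-1$, we have $\ell_i\ge\lfloor(i-1)/K\rfloor$ for $i<R$. Hence $\sum_i2^{-\ell_i}\le2K+1$. Now sum \eqref{eq:round} over the rounds, add the $d$ initial tests, and apply \eqref{eq:calls}--\eqref{eq:save}. The number of tests is at most
\[
|D|L+\cO\big(\eps dL+d+\log(1/\eps)\big).
\]
Use $L\le\log(n/d)+1$, and divide $\eps$ by a suitable absolute constant. This gives the bound of Theorem~\ref{thm:ach}.

Every screening acts on fewer than $2n$ nodes. The Appendix shows how to sample the designs for all these sizes at once. Given the designs, each step takes polynomial time. This proves Theorem~\ref{thm:ach}.\hfill$\square$

\section{The converse (Theorem~\ref{thm:conv})}\label{sec:conv}
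Put $\Lambda=\log\binom nk$ and $j=k'-k=\gamma k$. By adding empty stages, assume that the algorithm always has exactly $r$ stages.

We follow one branch of the algorithm. Let $\cF_0$ be the family of all $k$-subsets of $[n]$. In stage $i$, select the outcome vector that is most common among the members of $\cF_{i-1}$. Let $\cF_i$ consist of the members that produce it. If $T_i$ is the number of tests in the first $i$ stages of this branch, then
\begin{equation}\label{eq:family}
\log|\cF_i|\ge\Lambda-T_i.
\end{equation}
Correctness forces $|\cF_r|=1$, so $T_r\ge\Lambda$. We show that $T_i$ grows at most geometrically.

Fix $i<r$. Put $T=T_i$, and let $N=T_{i+1}-T_i$ be the size of the next stage.

\subsection{Two consistent random sets}
Let $X$ and $X'$ be independent and uniform on $\cF_i$. Let $W$ be a uniformly random $j$-subset of $X'$, and put $Z=X\cup W$. Then $k\le|Z|\le k'$. Both $X$ and $W$ avoid every negative pool of the first $i$ stages, and $X$ meets every positive one. So $Z$ follows the same branch for $i$ stages, and faces the same $N$ pools next.

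\begin{lemma}\label{lem:entropy}
$H(Z)\ge(1+\gamma)(\Lambda-T)-2k'$.
\end{lemma}
\begin{proof}
List $X'$ in uniformly random order as $(x_1,\dots,x_k)$, and take $W=\{x_1,\dots,x_j\}$. The sequence is exchangeable, so $H(x_t\mid x_1,\dots,x_{t-1})$ is nonincreasing in $t$. As in Han's inequality \cite{Han},
\[
H(W)+\log j!\ \ge\ \frac jk\big(H(X')+\log k!\big).
\]
Since $\frac jk\log k!\ge\log j!$, we get $H(W)\ge\gamma H(X')$. The sets $X$ and $W$ are independent, and each value of $Z$ arises from at most $3^{k'}$ pairs $(X,W)$. Hence $H(Z)\ge(1+\gamma)\log|\cF_i|-k'\log3$. Now apply \eqref{eq:family}.
\end{proof}

\subsection{A stage must be efficient for both sets}
Let $Y_X,Y_Z\in\{0,1\}^N$ be the outcomes of the next stage on $X$ and on $Z$.

After this stage, the algorithm identifies $X$ with at most $\Lambda+E-T-N$ further binary tests. So $H(X\mid Y_X)\le\Lambda+E-T-N$. Together with $H(X)\ge\Lambda-T$, this gives
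\begin{equation}\label{eq:single}
N-H(Y_X)\le E.
\end{equation}

The factors in $\binom nt=\prod_{u=1}^t\frac{n-u+1}u$ are decreasing, and $k'\le n/2$. Hence
\[
\log\binom n{|Z|}\le\log\binom n{k'}\le(1+\gamma)\Lambda.
\]
It follows that $H(Z\mid Y_Z)\le(1+\gamma)\Lambda+E-T-N$. Lemma~\ref{lem:entropy} then gives
\begin{equation}\label{eq:double}
N-H(Y_Z)\le\gamma T+E+2k'.
\end{equation}

\subsection{No pool is balanced for both sets}
Fix one of the $N$ pools. Let $p$ and $q$ be the probabilities that it misses $X$ and $Z$, respectively. If the pool meets $X'$, then it meets $W$ with conditional probability at least $\gamma$. By independence,
\[
p-q\ge\gamma\,p(1-p).
\]
Pinsker's inequality implies $1-h(x)\ge2(x-\frac12)^2$. If $|p-\frac12|\ge\frac14$, this gives $1-h(p)\ge\frac18$. Otherwise $p-q\ge3\gamma/16$, and
\[
2(p-\tfrac12)^2+2(q-\tfrac12)^2\ge(p-q)^2\ge\gamma^2/29.
\]
In both cases $2-h(p)-h(q)\ge\gamma^2/29$.

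Sum this over the pools, use subadditivity of entropy, and apply \eqref{eq:single} and \eqref{eq:double}. The result is
\[
\frac{\gamma^2}{29}N\le\gamma T+2E+2k'=\gamma(T+B),
\]
where $B=2(E+k')/\gamma$. Note that $E\ge0$ by \eqref{eq:single}, so $B>0$. Since $\gamma\le1$,
\[
T_{i+1}+B\le\frac{30}\gamma\,(T_i+B).
\]
Starting from $T_0=0$, we obtain $\Lambda\le T_r\le(30/\gamma)^rB$. Solving for $E$ proves Theorem~\ref{thm:conv}.\hfill$\square$

\section{Conclusion}
A constant number of stages brings zero-error group testing within any fixed factor above $1$ of the counting bound, for all $d=o(n)$. The excess over $\log\binom n{|D|}$ decays exponentially with the number of stages, and no faster.

Three questions are not settled here. First, our converse needs a guarantee on a range of sizes of $D$. It does not decide whether one absolute number of stages attains $(1+o(1))\log\binom nd$ tests when only the worst case over $|D|\le d$ is counted. Second, we have not determined the base of the exponential in Corollary~\ref{cor}, and our constants are far from practical. Third, the screening designs are sampled at random. Explicit designs satisfying Lemma~\ref{lem:screen}, with any constant $C$, would make the whole scheme explicit.

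\appendix[A lemma regarding two-stage screening]
We prove Lemma~\ref{lem:screen}. If $\mu<1$, test $U$ once, and report overflow if the test is positive. Otherwise let $m=\lfloor\mu\rfloor$. If $N\le2m$, test the items individually.

Suppose now that $N>2m$. Draw $t=\lceil30m\ln(eN/m)\rceil$ pools, placing each item in each pool independently with probability $1/(2m)$. Call this design \emph{good} if, for all disjoint $m$-sets $A$ and $A'$, some pool misses $A$ and meets $A'$.

A single pool does so with probability $\rho(1-\rho)\ge1/5$, where $\rho=(1-\frac1{2m})^m\in[\frac12,e^{-1/2}]$. By a union bound, the design fails to be good with probability at most
\[
(eN/m)^{2m}e^{-t/5}\le(eN/m)^{-4m}\le(eN)^{-4}.
\]
The sum of this bound over all $N\ge1$ and $m\le N$ is less than $0.03$. So with probability at least $0.97$, the designs for all pairs $(N,m)$ are good simultaneously.

Test the pools of a good design. Call an item a \emph{survivor} if it lies in no negative pool. Every defective survives. If there are fewer than $2m$ survivors, test them individually in a second stage. Otherwise report overflow.

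Suppose that overflow is reported although there are at most $m$ defectives. Choose disjoint $m$-sets $A$ and $A'$ of survivors, with $A$ containing all the defectives. Some pool misses $A$ and meets $A'$. This pool is negative and contains a survivor, which is a contradiction. So overflow implies at least $m+1>\mu$ defectives.

With $x=N/m>2$, the number of tests is at most
\[
t+2m\le m(33+21\log x)\le40\,m\log(2+x).
\]
The function $u\mapsto u\log(2+N/u)$ is increasing, so we may replace $m$ by $\mu$.\hfill$\square$

\end{document}
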